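# Light maps X × Y → X force strong infinite-dimensionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pol and Reńska proved that if $X,Y$ are compacta of positive dimension and $X\times Y$ maps lightly into $X$, then $X$ contains a non-trivial continuum without one-dimensional subsets. We prove that $X$ is strongly infinite-dimensional, which was known for embeddings, and we allow fibers of positive dimension. The proof rests on a Hurewicz-type theorem for rationally essential maps onto the Hilbert cube. That theorem fails mod 2: we construct a light map of a strongly infinite-dimensional compactum onto a weakly infinite-dimensional one.

## 1. Introduction

Compacta are compact metrizable spaces, maps are continuous, and $I=[0,1]$. A map is *light* if its fibers have dimension at most zero.

A compactum is *strongly infinite-dimensional* (SID) if it has a sequence of pairs $(A_i,B_i)$ of disjoint closed sets such that any partitions $L_i$ between $A_i$ and $B_i$ have a common point. Equivalently, it maps essentially onto $I^{\mathbb N}$. Otherwise it is *weakly infinite-dimensional* (WID). It is a *C-space* if, for any open covers $\mathcal U_1,\mathcal U_2,\dots$, there are disjoint open families $\mathcal V_i$ refining $\mathcal U_i$ that together cover it. Countable-dimensional compacta are C-spaces, and C-spaces are WID; see [En].

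### Previous results

Let $X,Y$ be compacta of positive dimension and let $h:X\times Y\to X$ be light. Answering a question of Dudák and Vejnar [DV], Pol and Reńska [PR, Theorem 1.1] proved that $X$ contains a compactum of positive dimension without one-dimensional subsets.

They first show that some SID compactum maps lightly into $X$. By [HY], this also implies that $X$ is not a C-space. They then prove [PR, §3(D)]:

> **(∗)** If an SID compactum maps lightly into a compactum $X$, then $X$ contains a non-trivial continuum without one-dimensional subsets.

They conclude that $X$ itself is SID only when $h$ is an embedding [PR, Remark 3.3]. The refinements announced in [PR, §4] also assume injectivity. The missing ingredient is invariance of strong infinite-dimensionality under light maps; see Pol [Po] for questions of this kind.

### New results

Let $F$ be a field. For $\phi:X\to I$, let $\gamma_\phi\in H^1(X,\phi^{-1}(\partial I);F)$ be the pullback of the generator of $H^1(I,\partial I;F)$, in Čech cohomology. Call $X$ **$F$-SID** if there are maps $\phi_1,\phi_2,\dots:X\to I$ with
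$$\gamma_{\phi_1}\cdots\gamma_{\phi_n}\ne0\qquad\text{for all }n.$$
This condition appears in [AD], and it implies that $X$ is SID. We write $\dim_{\mathbb Q}$ for rational cohomological dimension.

**Theorem A.** *Let $X,Y$ be non-empty compacta and let $h:X\times Y\to X$ be a map. Suppose that for some integer $k\ge0$,*
$$\dim_{\mathbb Q}h^{-1}(x)\le k<\dim_{\mathbb Q}Y\qquad\text{for all }x\in X.$$
*Then $X$ is $\mathbb Q$-SID. In particular, if $\dim Y>0$ and $h$ is light, then $X$ is strongly infinite-dimensional.*

By (∗) applied to the identity, this implies the Pol–Reńska theorem. The projection $I\times I^k\to I$ shows that the strict inequality is needed.

**Theorem B.** *Let $f:Z\to X$ be a map of compacta. If $Z$ is $\mathbb Q$-SID, then $X$ or some fiber of $f$ is $\mathbb Q$-SID.*

**Corollary.**

1. *Every light image of the Hilbert cube, or of any countably infinite product of non-trivial continua, is SID.*
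2. *If $X$ is a compactum, $\dim X>0$, and $X^n$ maps lightly into $X^m$ for some $n>m\ge1$, then $X$ is SID.*

**Theorem C.** *There is a light map of an $\mathbb F_2$-SID compactum onto a weakly infinite-dimensional compactum $X$. This $X$ contains a non-trivial continuum without one-dimensional subsets, and it is not a C-space.*

So the conclusion of Theorem A is strictly stronger than each conclusion recalled above for light $h$. Moreover, light maps do not preserve strong infinite-dimensionality in general, and $\mathbb Q$ cannot be replaced by $\mathbb F_2$ in Theorem B.

A WID compactum that is not a C-space was announced by Borst [Bo], and I claim no priority for that statement. I have not seen his preprint and know of no published proof. Later papers, such as [St], list the problem as open. The proof below is self-contained.

Three classical devices are used: minimal carriers of cohomology classes, killing obstructions by means of the eigenvalues of a power map, and assigning countably many tasks to disjoint levels of one function. The last comes from the constructions of hereditarily infinite-dimensional compacta; see for example [Le].

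## 2. Divisibility of cohomology classes

We use standard sheaf theory [Br, Iv] over a field $F$. A *class* on a compactum $X$ is an element of
$$H^p(X;\mathcal A)=\operatorname{Hom}(F_X,\mathcal A[p]),$$
where $\mathcal A$ is a sheaf of $F$-vector spaces and Hom is taken in the derived category. Cup product corresponds to the tensor product of morphisms.

For open $U\subset X$, let $F_U$ be the constant sheaf on $U$ extended by zero. Then
$$H^p(X;F_U)=H^p(X,X\setminus U;F),\qquad \operatorname{Hom}(F_U,\mathcal A[p])=H^p(U;\mathcal A).$$
In particular, relative Čech classes are classes in our sense. Besides the Künneth formula and the continuity of Čech cohomology, we use two standard facts.

* **(T)** A class that vanishes on a closed set vanishes on a neighborhood of it.
* **(P)** If open sets $U_1,\dots,U_n$ cover $X$ and $\alpha_i|U_i=0$, then $\alpha_1\cdots\alpha_n=0$.

The class $\gamma_\phi$ vanishes on the complement of any partition between $\phi^{-1}(0)$ and $\phi^{-1}(1)$. So (P) and compactness show that $F$-SID compacta are SID.

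Write $\alpha\mid\beta$ if $\beta=\lambda\circ\alpha$ for some morphism $\lambda$ of the derived category. This relation is transitive and is preserved by pullbacks. If $\alpha\mid\beta$ and $\alpha'\mid\beta'$, then $\alpha\alpha'\mid\beta\beta'$. A divisor of a non-zero class is non-zero.

A finite open cover $\mathcal U=\{U_0,\dots,U_m\}$ gives an exact sequence
$$0\to\mathcal K_{\mathcal U}\to\bigoplus_iF_{U_i}\xrightarrow{\ \mathrm{sum}\ }F_X\to0,$$
and hence a class $e_{\mathcal U}:F_X\to\mathcal K_{\mathcal U}[1]$. This construction commutes with pullbacks. The long exact Hom sequence gives
$$e_{\mathcal U}\mid\beta\iff\beta|U_i=0\ \text{ for all }i.\tag{1}$$
For the cover by $\{\phi<1\}$ and $\{\phi>0\}$ we have $e_{\mathcal U}=\pm\gamma_\phi$.

## 3. Trading one function for two

In Sections 3 and 4, $F=\mathbb Q$.

**Lemma 1.** *Let $\mathcal U$ be a finite open cover of a compactum $X$, and let $\phi:X\to I$. There are maps $\psi,\phi':X\to I$ such that*
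$$\gamma_\psi\gamma_{\phi'}\ \big|\ \gamma_\phi\,e_{\mathcal U}^2.$$

*Proof.* Write $\mathcal U=\{U_0,\dots,U_m\}$ with $m\ge2$, allowing empty members. Let $\Delta$ be the simplex with vertices $0,\dots,m$, and let $e\in H^1(\Delta;\mathcal K)$ be the class of its cover by open vertex stars. A partition of unity gives a map $\kappa:X\to\Delta$ under which these stars pull back to the sets $U_i$.

Let $\gamma$ be the class of the projection $\Delta\times I\to I$. It suffices to find $g=(g_1,g_2):\Delta\times I\to I^2$ with
$$\gamma_{g_1}\gamma_{g_2}\mid\gamma e^2,\tag{2}$$
since we can then pull back by $(\kappa,\phi)$.

**Step 1. A group of dimension at most one.** For a face $\sigma$ of $\Delta$, let $V_\sigma$ be the group of integral simplicial $1$-cycles in $\sigma$. It is a direct summand of $V=V_\Delta$. It is zero if $\dim\sigma\le1$, and $V_\tau=\mathbb Z\cdot\partial\tau$ for a triangle $\tau$.

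Let $\sigma(x)$ be the smallest face containing $x\in\Delta$. Since $\sigma(x')\supset\sigma(x)$ for $x'$ near $x$, the spaces $V_{\sigma(x)}\otimes\mathbb Q$ are the stalks of a subsheaf $\mathcal V$ of the constant sheaf $V\otimes\mathbb Q$.

The stalk $\mathcal K_x$ consists of the rational $0$-chains in $\sigma(x)$ with coefficient sum zero. Identifying $[i]\wedge[j]$ with the edge $[i,j]$, we have
$$([j]-[i])\wedge([l]-[i])=\partial[i,j,l].$$
Hence $\Lambda^2\mathcal K=\mathcal V$. By graded commutativity, interchanging the factors of $\mathcal K\otimes\mathcal K$ sends $e^2$ to $-e^2$. So $e^2$ comes from a class $u\in H^2(\Delta;\mathcal V)$ of the antisymmetric summand. In particular $u\mid e^2$.

Let $\mathcal V'$ be the pullback of $\mathcal V$ to $\Delta\times(0,1)$, extended by zero to $\Delta\times I$. Then $\gamma u\in H^3(\Delta\times I;\mathcal V')$. We claim that
$$\dim H^3(\Delta\times I;\mathcal V')\le1.\tag{3}$$

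The sheaf $\mathcal V'$ is constant on open cells and is zero on all cells of dimension at most two. Computing cellularly, the group in (3) is the space of simplicial $2$-cocycles $c$ on $\Delta$, with values in $V\otimes\mathbb Q$, of the form $c(\tau)=\lambda_\tau\,\partial\tau$ with $\lambda_\tau\in\mathbb Q$.

On a tetrahedron $\sigma$, the cocycle condition says that $\sum_\tau[\sigma:\tau]\lambda_\tau\tau$ is a $2$-cycle. It is then a multiple of $\partial\sigma$, so the four numbers $\lambda_\tau$ agree. Thus all the $\lambda_\tau$ agree, which proves (3).

To prove (2), it now suffices to find $g$ and a *non-zero* class $\beta\in H^3(\Delta\times I;\mathcal V')$ divisible by $\gamma_{g_1}\gamma_{g_2}$. Indeed, $\gamma u$ is then a rational multiple of $\beta$.

**Step 2. Double suspensions of tori.** Consider the tori
$$T_\sigma=(V_\sigma\otimes\mathbb R)/V_\sigma\ \subset\ T=T_\Delta.$$
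Let $E_\sigma$ be obtained from $I^2\times T_\sigma$ by collapsing $\{d\}\times T_\sigma$ to a point for each $d\in\partial I^2$. Thus $E_\sigma$ is the join $\partial I^2*T_\sigma$, and $E_\sigma\subset E=E_\Delta$. Fix a base point $*\in\partial I^2$. Doubling on $T$ induces a based map $\mu:E\to E$ that preserves every $E_\sigma$.

Collapsing the disc $I^2\times\{0\}$ gives a homotopy equivalence $E_\sigma\to\Sigma^2T_\sigma$, compatible with inclusions and doubling. Therefore $E_\sigma$ is $2$-connected, and
$$\pi_3(E_\sigma)=H_3(E_\sigma;\mathbb Z)=V_\sigma$$
naturally. On this group $\mu_*$ is multiplication by $2$. For a triangle $\tau$, the space $E_\tau$ is a $3$-sphere.

*Claim.* For each $q\ge4$ there is an integer polynomial $R_q$ with $R_q(2)\neq0$ such that $R_q(\mu_*)$ annihilates $\pi_q(E_\sigma)$ for all faces $\sigma$.

The rational Hurewicz map of a connected loop space is injective (Cartan–Serre; see [MM, Appendix]). So $\pi_q(E_\sigma)\otimes\mathbb Q$ embeds naturally in $H_{q-1}(\Omega\Sigma^2T_\sigma;\mathbb Q)$. By the Bott–Samelson theorem [BS], $H_*(\Omega\Sigma^2T_\sigma;\mathbb Q)$ is naturally the tensor algebra on $\widetilde H_*(\Sigma T_\sigma;\mathbb Q)$. Its part of degree $q-1$ is the direct sum of the spaces
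$$H_{i_1}(T_\sigma;\mathbb Q)\otimes\dots\otimes H_{i_r}(T_\sigma;\mathbb Q),\qquad i_l\ge1,\quad\sum_l(i_l+1)=q-1.$$
Doubling acts on such a summand by $2^w$, where $w=\sum_l i_l$. Since $q\ge4$, we have $2\le w\le q-2$. Hence $\prod_{w=2}^{q-2}(\mu_*-2^w)$ annihilates $\pi_q(E_\sigma)\otimes\mathbb Q$. The finitely many groups $\pi_q(E_\sigma)$ are finitely generated, by Serre's theorem, so a positive integer multiple of this polynomial proves the claim.

**Step 3. A map into $E$.** For $q\ge2$, call a map $a:\Delta^{(q)}\times I\to E$ *admissible* if

* $a(\sigma\times I)\subset E_\sigma$ for every face $\sigma$ of the skeleton $\Delta^{(q)}$;
* $a=*$ on $(\Delta^{(q)}\times\partial I)\cup(\Delta^{(1)}\times I)$.

For each triangle $\tau$, the restriction $(\tau\times I,\partial(\tau\times I))\to(E_\tau,*)$ then has a degree. We construct an admissible map on $\Delta\times I$ for which all these degrees are non-zero.

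On $\Delta^{(2)}\times I$, let $a|\tau\times I$ represent $\partial\tau\in V_\tau=\pi_3(E_\tau)$ for each oriented triangle $\tau$.

Suppose that $q\ge3$ and that $a$ is admissible on $\Delta^{(q-1)}\times I$ with non-zero degrees. For a $q$-face $\sigma$, the map $a|\partial\sigma\times I$ factors through the reduced suspension $\Sigma\partial\sigma\cong S^q$. It defines an element $o_\sigma(a)\in\pi_q(E_\sigma)$. If all these elements vanish, then $a$ extends admissibly to $\Delta^{(q)}\times I$.

For $q=3$, computing in $H_3(E_\sigma;\mathbb Z)=V_\sigma$ gives $o_\sigma(a)=\pm\partial\partial\sigma=0$.

For $q\ge4$, write $R_q(z)=\sum_i r_iz^i$. Concatenate along the $I$-coordinate $|r_i|$ copies of $\mu^i\circ a$ for each $i$, reversing the copies with $r_i<0$. The result $a'$ is admissible, and
$$o_\sigma(a')=R_q(\mu_*)\,o_\sigma(a)=0$$
for every $q$-face $\sigma$. The degrees of $a'$ are those of $a$ multiplied by $R_q(2)\ne0$. Replace $a$ by $a'$ and extend.

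After finitely many steps we obtain the required map $a:\Delta\times I\to E$.

**Step 4. The class $\beta$.** Let $g=(g_1,g_2)$ be $a$ followed by the projection $E\to I^2$. Put
$$W=g^{-1}\big((0,1)^2\big)\subset\Delta\times(0,1).$$
On $W$ we can write $a=(g,\theta)$, where $\theta:W\to T$ is continuous and $\theta(x,t)\in T_{\sigma(x)}$.

Near each point $(x_0,t_0)\in W$, the map $\theta$ has a continuous lift $\tilde\theta$ to $V\otimes\mathbb R$ such that
$$\tilde\theta(x,t)\in V_{\sigma(x)}\otimes\mathbb R.\tag{4}$$
To see this, choose a lift satisfying (4) at $(x_0,t_0)$. At nearby points $\sigma(x)\supset\sigma(x_0)$, so $\tilde\theta(x,t)$ is close to $V_{\sigma(x)}\otimes\mathbb R$. It also lies in $V+V_{\sigma(x)}\otimes\mathbb R$, which is a discrete union of translates of that subspace. There are finitely many faces, so (4) holds on a neighborhood of $(x_0,t_0)$.

Two lifts satisfying (4) differ by a section of $\mathcal V'$. These differences form a Čech cocycle and define a class
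$$b\in H^1(W;\mathcal V')=\operatorname{Hom}(\mathbb Q_W,\mathcal V'[1]).$$
Let $\beta$ be the composite
$$\mathbb Q_{\Delta\times I}\xrightarrow{\ \gamma_{g_1}\gamma_{g_2}\ }\mathbb Q_W[2]\xrightarrow{\ b[2]\ }\mathcal V'[3].$$
By construction $\gamma_{g_1}\gamma_{g_2}\mid\beta$. Up to sign, $\beta$ is the image of the cup product $\gamma_{g_1}\gamma_{g_2}\,b\in H^3_c(W;\mathcal V')$.

To see that $\beta\ne0$, restrict to $\tau\times I$ for a triangle $\tau$. There $\mathcal V'$ is the constant sheaf $\mathbb Q$ on the interior, extended by zero. On $W\cap(\tau\times I)$, the class $b$ is the pullback by $\theta$ of a generator of $H^1(T_\tau;\mathbb Q)$. So the cup product restricts to the pullback by $a$ of a generator of $H_c^3((0,1)^2\times T_\tau;\mathbb Q)$.

The set $(0,1)^2\times T_\tau$ is connected and open in the sphere $E_\tau$, so this generator maps to a generator of $H^3(E_\tau,*;\mathbb Q)$. Since $a|\tau\times I$ has non-zero degree, $\beta|\tau\times I\ne0$. This proves (2). ∎

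## 4. Proofs of Theorems A and B

**Proposition 2.** *Let $f:Z\to X$ be a map of compacta, and let $v_1,v_2,\dots$ be rational classes on $Z$ such that*

* *(a) $v_1\cdots v_n\ne0$ for all $n$;*
* *(b) for each $x\in X$ and each $j$, there is $l\ge j$ such that $v_j\cdots v_l$ vanishes on $f^{-1}(x)$.*

*Then $X$ is $\mathbb Q$-SID.*

*Proof.* Consider the closed sets $C\subset X$ such that no product $v_1\cdots v_n$ vanishes on $f^{-1}(C)$. By (T) and compactness, the intersection of a chain of such sets is again such a set. So there is a minimal one, $X_0$. By (b), it has more than one point.

By Tietze's theorem, a compactum with a closed $\mathbb Q$-SID subset is $\mathbb Q$-SID. We may therefore replace $X$ by $X_0$ and $Z$ by $f^{-1}(X_0)$.

We construct maps $\psi_1,\psi_2,\dots$ and $\phi_0,\phi_1,\dots$ from $X$ to $I$, and integers $l_0<l_1<\cdots$, such that
$$f^*(\gamma_{\psi_1}\cdots\gamma_{\psi_n}\gamma_{\phi_n})\ \big|\ v_1\cdots v_{l_n}.\tag{5}$$

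Choose $\phi_0$ equal to $0$ on one non-empty open set and to $1$ on another. The closures of $\{\phi_0<1\}$ and $\{\phi_0>0\}$ are proper subsets of $X$. By minimality, some product $v_1\cdots v_{l_0}$ vanishes on the preimages of both. Now (1) gives (5) for $n=0$.

Suppose (5) holds for $n$. Applying (b), (T) and compactness twice, we find integers $l_n<l'<l_{n+1}$ and a finite open cover $\mathcal U$ of $X$ such that both
$$v_{l_n+1}\cdots v_{l'}\qquad\text{and}\qquad v_{l'+1}\cdots v_{l_{n+1}}$$
vanish on $f^{-1}(U)$ for every $U\in\mathcal U$. By (1), each is divisible by $f^*e_{\mathcal U}$. Hence
$$f^*(\gamma_{\psi_1}\cdots\gamma_{\psi_n}\gamma_{\phi_n}e_{\mathcal U}^2)\ \big|\ v_1\cdots v_{l_{n+1}}.$$
Lemma 1 gives $\psi_{n+1},\phi_{n+1}$ with $\gamma_{\psi_{n+1}}\gamma_{\phi_{n+1}}\mid\gamma_{\phi_n}e^2_{\mathcal U}$. This proves (5) for $n+1$.

By (a) and (5), $\gamma_{\psi_1}\cdots\gamma_{\psi_n}\ne0$ for all $n$. ∎

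**Proof of Theorem B.** Let $\phi_i:Z\to I$ witness that $Z$ is $\mathbb Q$-SID, and put $v_i=\gamma_{\phi_i}$. Then (a) holds. If no fiber is $\mathbb Q$-SID, then (b) holds too, and Proposition 2 applies. ∎

**Proof of Theorem A.** Choose $d>k$, a closed set $B\subset Y$, and $0\ne v\in H^d(Y,B;\mathbb Q)$. Put
$$Z_n=\{(x_0,\dots,x_n;y_1,\dots,y_n):\ x_{i-1}=h(x_i,y_i)\text{ for }1\le i\le n\}.$$
Let $Z=\varprojlim Z_n$, where the bonding maps forget the last $x$- and $y$-coordinates. Let $f:Z\to X$ be the coordinate $x_0$, and let $v_i$ be the pullback of $v$ by the coordinate $y_i$.

The coordinates $(x_r;y_1,\dots,y_r)$ identify $Z_r$ with $X\times Y^r$. By the Künneth formula, $v_1\cdots v_n\neq0$ on $Z_r$ for every $r\ge n$. By continuity, (a) holds on $Z$.

For a map of compacta, $\dim_{\mathbb Q}$ of the domain is at most $\dim_{\mathbb Q}$ of the target plus the supremum of $\dim_{\mathbb Q}$ of the fibers. This follows from the Leray spectral sequence [Br, II.16 and IV.7]. Each fiber of $Z_n\to Z_{n-1}$ is homeomorphic to a fiber of $h$. By induction, the fibers of $Z_l\to Z_0=X$ have $\dim_{\mathbb Q}\le lk$.

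The class $v_j\cdots v_l$ comes from $Z_l$ and has degree $(l-j+1)d$. For fixed $j$ this exceeds $lk$ when $l$ is large. So (b) holds, and $X$ is $\mathbb Q$-SID.

Finally, if $\dim Y>0$, then $Y$ contains a non-trivial continuum. Any $\phi:Y\to I$ taking both values $0$ and $1$ on it has $\gamma_\phi\neq0$. Thus $\dim_{\mathbb Q}Y\ge1$, and a light $h$ satisfies the hypothesis with $k=0$. ∎

**Proof of the Corollary.** By the preceding paragraph and the Künneth formula, an infinite product of non-trivial continua is $\mathbb Q$-SID. Zero-dimensional compacta are not, so Theorem B gives part 1.

For part 2, write $X^n=X^m\times X^{n-m}$. By Theorem A, $X^m$ is $\mathbb Q$-SID. Applying Theorem B to the projections $X^r\to X^{r-1}$, for $r=m,\dots,2$, shows that $X$ is $\mathbb Q$-SID. ∎

## 5. Proof of Theorem C

In this section $F=\mathbb F_2$. For $i,j\ge1$ put $N_i=2^{i-1}$ and $n_j=j2^j$. Let
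$$P=\prod_{i\ge1}\mathbb{RP}^{N_i},$$
and let $x_i\in H^1(P)$ be the generator coming from the $i$-th factor. We first construct a WID compactum $X\subset P$ on which no product $x_1\cdots x_m$ vanishes.

### 5.1. A Borsuk–Ulam lemma

Let $S_k=\prod_{j\le k}S^{n_j-1}$. The group $\{\pm1\}^k$ acts on $P\times S_k$, trivially on $P$ and antipodally on the spheres.

**Lemma 3.** *If a closed set $C\subset P\times S_k$ meets every orbit, then the pullback of $x_1\cdots x_m$ to $C$ is non-zero for every $m$.*

*Proof.* We first prove a general statement.

**(S)** Let $\pi:\tilde B\to B$ be a double cover of compacta with characteristic class $t\in H^1(B)$. Let $y_1,\dots,y_d\in H^1(B)$. If $\pi^*(y_1\cdots y_d)$ vanishes on a closed set $A\subset\tilde B$, then $\prod_iy_i(y_i+t)$ vanishes on $\pi(A)$.

Let $K=K(\mathbb F_2,d)$, with fundamental class $\iota$, and let $\Lambda=S^\infty_+\wedge_{\mathbb Z/2}(K\wedge K)$. The construction of the Steenrod squares [Ha, §4.L] provides a class $\lambda\in\widetilde H^{2d}(\Lambda)$ whose pullback by the diagonal map $\mathbb{RP}^\infty\times K\to\Lambda$ is $\sum_i\omega^{d-i}\times Sq^i\iota$. Here $\omega$ generates $H^1(\mathbb{RP}^\infty)$.

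Write $z\mapsto-z$ for the deck transformation, and fix an equivariant map $c:\tilde B\to S^\infty$. Each map $\alpha:\tilde B\to K$ defines a map
$$\hat\alpha:B\to\Lambda,\qquad\hat\alpha(\pi z)=[c(z),\alpha(z)\wedge\alpha(-z)].$$
Homotopic maps $\alpha$ give homotopic maps $\hat\alpha$.

Let $u:B\to K$ represent $y_1\cdots y_d$, and put $\alpha_0=u\pi$. The Cartan formula gives
$$\hat\alpha_0^*\lambda=\sum_it^{d-i}Sq^i(y_1\cdots y_d)=\prod_iy_i(y_i+t).$$
By hypothesis and homotopy extension, $\alpha_0$ is homotopic to a map $\alpha_1$ sending $A$ to the base point. Then $\hat\alpha_1$ sends $\pi(A)$ to the base point. This proves (S).

Now suppose that $x_1\cdots x_m$ vanishes on $C$. Apply (S) $k$ times, dividing by one antipodal involution at a time. The final image of $C$ is all of $P\times\prod_{j\le k}\mathbb{RP}^{n_j-1}$. Therefore
$$\prod_{i=1}^m\ \prod_{J\subset\{1,\dots,k\}}\Big(x_i+\sum_{j\in J}t_j\Big)\tag{6}$$
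is zero in the cohomology ring $\mathbb F_2[x_i,t_j]/(x_i^{N_i+1},t_j^{n_j})$ of that space.

Regard (6) as a polynomial, and use the lexicographic monomial order with $x_1<t_1<x_2<t_2<\cdots$. The leading monomial of (6) is the product of the leading variables of its factors.

* The leading variable is $x_i$ only when $J\subset\{1,\dots,i-1\}$. This happens for at most $2^{i-1}=N_i$ factors.
* The leading variable is $t_j$ only when $\max J=j\ge i$. This happens for at most $j2^{j-1}<n_j$ factors.

So the leading monomial lies outside the monomial ideal $(x_i^{N_i+1},t_j^{n_j})$. Hence (6) is non-zero in the quotient, a contradiction. ∎

### 5.2. The compactum

Fix a sequence $\phi_1,\phi_2,\dots$ that is dense in $C(P,\mathbb R)$ and consists of smooth functions of finitely many coordinates. Fix pairwise disjoint non-empty open intervals $J_1,J_2,\dots\subset(0,1)$.

Enumerate, by $s=1,2,\dots$, all finite sequences $(i_1,\dots,i_n)$ of positive integers whose length is $n=n_{i_1}$. For the $s$-th sequence put $j(s)=i_1$. By Sard's theorem, choose a regular value $c_s\in J_s\times(0,1)^{n-1}$ of $(\phi_{i_1},\dots,\phi_{i_n})$, and put
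$$G_s=(\phi_{i_1},\dots,\phi_{i_n})-c_s:P\to\mathbb R^n.$$

Apply Ehresmann's theorem on a finite subproduct of $P$. For a small closed ball $B_s$ about $0$, it identifies $G_s^{-1}(B_s)$ with $G_s^{-1}(0)\times B_s$ in such a way that $G_s$ becomes the projection. These sets may be empty.

For small $\rho_s>0$, put $O_s=\{|G_s|<2\rho_s\}$, using the Euclidean norm. For $p\in P$ and $v\in\mathbb R^n$ with $|v|\le1$, define
$$\Psi_s(p,v)=\begin{cases}\big(y,\ b+(2\rho_s-|b|)v\big),&p=(y,b)\in O_s,\\ p,&p\notin O_s.\end{cases}$$
This map is continuous, and $\Psi_s(p,0)=p$. If $p\in O_s$ and $|v|=1$, then
$$\rho_s\le|G_s(\Psi_s(p,\delta v))|\le2\rho_s\quad\text{for at least one }\delta\in\{\pm1\}.\tag{7}$$
Indeed, both vectors $b\pm(2\rho_s-|b|)v$ have norm at most $2\rho_s$, and one has norm at least $\max(|b|,2\rho_s-|b|)\ge\rho_s$.

As $\rho_s\to0$, $\Psi_s(p,v)$ tends to $p$ uniformly. So we can choose $\rho_1,\rho_2,\dots$ successively so that
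$$|G_s(p)|\le3\rho_s\ \Longrightarrow\ \phi_{j(s)}(p)\in J_s,\tag{8}$$
$$|G_r(\Psi_s(p,v))-G_r(p)|\le2^{-s}\rho_r\quad\text{for all }r<s\text{ and all }p,v.\tag{9}$$
Define
$$X_L=\{p\in P:|G_s(p)|\ge\rho_s/2\text{ for all }s\le L\},\qquad X=\bigcap_LX_L.$$

**Lemma 4.** *$X$ is WID.*

*Proof.* Let $(A_l,B_l)$, $l\ge1$, be pairs of disjoint closed subsets of $X$. Choose $i_l$ with $\phi_{i_l}<0$ on $A_l$ and $\phi_{i_l}>1$ on $B_l$. Put $n=n_{i_1}$, and let $s$ be the number of the sequence $(i_1,\dots,i_n)$.

For $l\le n$, the set $X\cap\{\phi_{i_l}=(c_s)_l\}$ is a partition between $A_l$ and $B_l$. These partitions have empty intersection, because $G_s$ has no zero on $X$. ∎

**Lemma 5.** *For every $m$, the class $x_1\cdots x_m$ is non-zero on $X$.*

*Proof.* By continuity, it suffices to prove this on each $X_L$. Put $k=\max_{s\le L}j(s)$. Define $\Phi:P\times S_k\to P$ by
$$\Phi(p,v)=\big(\Psi_L(\cdot,v_{j(L)})\circ\dots\circ\Psi_1(\cdot,v_{j(1)})\big)(p).$$
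Shrinking $v$ to $0$ gives a homotopy from $\Phi$ to the projection onto $P$. By Lemma 3, it is therefore enough to show that $\Phi^{-1}(X_L)$ meets every orbit.

Fix $(p,v)$, and define $p_0=p,p_1,\dots,p_L$ as follows.

* If $p_{s-1}\notin O_s$, put $p_s=p_{s-1}$.
* If $p_{s-1}\in O_s$, call $s$ *active* and put $p_s=\Psi_s(p_{s-1},\delta_sv_{j(s)})$, with the sign $\delta_s$ given by (7).

In both cases $|G_s(p_s)|\ge\rho_s$. By (9), all later steps together change $G_s$ by at most $\rho_s/2$. Hence $p_L\in X_L$.

Suppose that $r<s$ are both active. Then $|G_r(p_{s-1})|\le3\rho_r$ by (7) and (9), and $|G_s(p_{s-1})|<2\rho_s$. By (8),
$$\phi_{j(r)}(p_{s-1})\in J_r\qquad\text{and}\qquad\phi_{j(s)}(p_{s-1})\in J_s.$$
The intervals are disjoint, so $j(r)\ne j(s)$.

Consequently there is $\varepsilon\in\{\pm1\}^k$ with $\varepsilon_{j(s)}=\delta_s$ for every active $s$. At the other steps the sign has no effect. Thus $\Phi(p,\varepsilon v)=p_L\in X_L$. ∎

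### 5.3. The light map

Regard a point of $\mathbb{RP}^{N_i}$ as a non-zero real polynomial of degree at most $N_i$, up to a scalar. Writing points of $P$ as $q=(q_1,q_2,\dots)$, put
$$Z=\{(q,z)\in X\times I^{\mathbb N}:q_i(z_i)=0\text{ for all }i\}.$$
Each fiber of the projection $f:Z\to X$ is a product of finite sets, so $f$ is light.

We show that the coordinates $z_i$ witness that $Z$ is $\mathbb F_2$-SID. We have $Z=\varprojlim Z_m$, where $Z_m\subset X\times I^m$ is defined by the first $m$ equations. Suppose that some product $\gamma_{z_1}\cdots\gamma_{z_n}$ vanishes on $Z$. By continuity, $\gamma_{z_1}\cdots\gamma_{z_m}$ vanishes on $Z_m$ for some $m\ge n$. By (T), it vanishes on an open neighborhood $U_0$ of $Z_m$ in $X\times I^m$.

For $1\le i\le m$, let $U_i=\{(q,z)\in X\times I^m:q_i(z_i)\ne0\}$. On $U_i$ we can choose a representative of $q_i$ continuously by requiring $q_i(z_i)=1$. So the tautological line bundle of the $i$-th factor is trivial over $U_i$, and $x_i|U_i=0$.

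The sets $U_0,\dots,U_m$ cover $X\times I^m$. By (P),
$$x_1\cdots x_m\,\gamma_{z_1}\cdots\gamma_{z_m}=0\quad\text{in }H^{2m}(X\times I^m,X\times\partial I^m).$$
This contradicts Lemma 5 and the Künneth formula. Hence $Z$ is $\mathbb F_2$-SID.

The compactum $f(Z)$ is closed in $X$, so it is WID by Lemma 4. By (∗), it contains a non-trivial continuum without one-dimensional subsets.

Finally, each $\gamma_{z_i}$ vanishes on the zero-dimensional fibers of $f$. By (T), there is an open cover $\mathcal U_i$ of $f(Z)$ such that $\gamma_{z_i}$ vanishes on the preimage of each member. If $W_i$ is the union of a disjoint open family refining $\mathcal U_i$, then $\gamma_{z_i}$ vanishes on $f^{-1}(W_i)$. By (P) and compactness, such sets $W_i$ cannot cover $f(Z)$. So $f(Z)$ is not a C-space, and the map $Z\to f(Z)$ proves Theorem C. ∎
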